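\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemm}[lemma]{Lemma}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HF}{\mathbf H\mathfrak F}
\newcommand{\HoF}{\mathbf H_1\mathfrak F}
\newcommand{\LHF}{\mathbf{LH}\mathfrak F}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Groups with periodic cohomology and unbounded torsion}
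\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that a group with periodic cohomology acts with finite
stabilizers on a finite dimensional contractible complex. We prove this for
all residually finite groups and for all groups in Kropholler's class $\LHF$.
No bound on the orders of the finite subgroups is assumed, and the stabilizers
can be taken to be of prime power order.
\end{abstract}
\maketitle

\section{Introduction}

The groups studied in this paper are the following ones.

\begin{defi}\label{periodic}
A group $G$ has periodic cohomology if there are integers $q>0$, $d\ge 0$ and
a class $e\in H^q(G;\Z)$ for which
$$e\cup - : H^i(G;M)\to H^{i+q}(G;M)$$
is bijective whenever $i>d$ and $M$ is a $\Z G$-module.
\end{defi}

The geometric meaning of this condition was found by Adem and Smith.

\begin{theo}[Adem--Smith \cite{AS}]\label{AdemSmith}
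A group $G$ has periodic cohomology if and only if some finite dimensional
free $G$-$CW$-complex is homotopy equivalent to a sphere.
\end{theo}

Periodicity is well understood for finite groups. To reduce the general case
to the finite one, one needs a finite dimensional contractible $G$-$CW$-complex
with finite stabilizers. The groups admitting such a complex form the class
$\HoF$. The next conjecture goes back to Mislin and Talelli \cite{MT}; see
also Petrosyan \cite{P}.

\begin{conj}\label{conjecture}
Every group with periodic cohomology belongs to $\HoF$.
\end{conj}

The class $\HoF$ is the first step in Kropholler's hierarchy \cite{K}. One
starts with the class $\mathbf H_0\mathfrak F$ of finite groups. A group
lies in $\mathbf H_\alpha\mathfrak F$, for an ordinal $\alpha>0$, if it acts on a
finite dimensional contractible complex with every stabilizer in some
$\mathbf H_\beta\mathfrak F$, $\beta<\alpha$. The union of these classes is
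$\HF$, and $\LHF$ consists of the groups whose finitely generated subgroups lie
in $\HF$. It contains all linear groups and all soluble groups, and it is
closed under taking subgroups.

Mislin and Talelli \cite{MT} proved Conjecture \ref{conjecture} for groups in
$\HF$ whose finite subgroups have bounded order. The bound is needed for the
construction of Kropholler and Mislin \cite{KM}, which is an induction along
chains of finite subgroups. Recently Emmanouil and Talelli \cite{ET} proved
the conjecture for the torsion-free groups in a class containing $\LHF$. We are
concerned with groups whose torsion is unbounded. Our main result, proved in
Section \ref{proofs}, reads as follows.

\begin{theo}\label{main}
Let $G$ be a group with periodic cohomology which is residually finite or
belongs to $\LHF$. Then there is a finite dimensional contractible
$G$-$CW$-complex all of whose stabilizers are finite of prime power order.
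\end{theo}

Groups in $\HoF$ have finite rational cohomological dimension $\cd_\Q$.
Theorem \ref{main} will be deduced from a converse, in which the only further
hypothesis concerns certain normalizers.

\begin{theo}\label{criterion}
Let $G$ be a group with periodic cohomology. Assume that the normalizer of
each subgroup of prime order is residually finite or belongs to $\LHF$. If
$\cd_\Q G<\infty$, then the conclusion of Theorem \ref{main} holds for $G$.
\end{theo}

For period two we can do without the hypothesis on normalizers.

\begin{theo}\label{two}
Let $\Gamma$ be a group of finite cohomological dimension, let $z\ne1$ be a
central element and put $G=\Gamma/\langle z\rangle$. The conclusion of Theorem
\ref{main} holds for $G$ if and only if $\cd_\Q G<\infty$. This is the case if,
for some prime power $p^j$, the element $z$ is not a $p^j$-th power in $\Gamma$.
\end{theo}

We do not prove Conjecture \ref{conjecture} for all groups, and our complexes
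need not be classifying spaces for proper actions. Section \ref{last}
describes what is left open.

The proof treats one prime at a time, an idea familiar from Oliver's work on
finite groups \cite{O}. If all stabilizers have prime power order, then the
singular sets belonging to different primes are disjoint and can be built
independently. At a fixed prime there may still be infinite chains of finite
subgroups. We replace the induction along such chains by a single
Mayer--Vietoris sequence over the tree of cyclic $p$-subgroups. It is
controlled by the vanishing of certain inflation maps, which holds because the
class of a non-split extension is itself a periodicity generator. For
residually finite groups we also need a localization theorem, which is obtained
from the $p$-fold join of the sphere in Theorem \ref{AdemSmith}.

\section{Relative cohomology and free cells}\label{cells}

Every $W$-$CW$-complex is equivariantly homotopy equivalent to the realization
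of a $W$-simplicial set of the same dimension. We use such models without
comment when a group permutes the factors of a product.

For a $W$-$CW$-complex $\Sigma$, possibly empty, $H^*_W(\Sigma;M)$ denotes Borel
cohomology with coefficients in a $\Z W$-module $M$. We write $H^*(W,\Sigma;M)$
for the relative groups of the map from $\Sigma$ to a point, so that there is an
exact sequence
$$\cdots\to H^i(W,\Sigma;M)\to H^i(W;M)\to H^i_W(\Sigma;M)\to
H^{i+1}(W,\Sigma;M)\to\cdots.$$
If $M$ is an $\F_pW$-module, a $W$-map $\Sigma\to\Sigma'$ which is an
$\F_p$-homology equivalence induces isomorphisms on all of these groups.

Suppose that $\dim\Sigma\le m$, where $m\ge1$. Attach free cells to $\Sigma$
to obtain a contractible complex $X$, and put
$$K_m(\Sigma)=\coker\big(C_{m+2}(X)\to C_{m+1}(X)\big)\cong H_m(X^{(m)};\Z).$$
This $\Z W$-module is free as an abelian group. The choice of $X$ will not
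matter. The following lemma is standard; compare \cite{KM}.

\begin{lemm}\label{attach}
Let $R$ be one of $\Z$, $\Q$, $\F_p$.
\begin{itemize}
\item[a)] For every $RW$-module $M$ and every $j\ge1$,
$$\Ext^j_{RW}(R\otimes K_m(\Sigma),M)\cong H^{m+1+j}(W,\Sigma;M).$$
\item[b)] If $R\neq\Q$, $m\ge2$ and $R\otimes K_m(\Sigma)$ is projective over
$RW$, then one can attach free cells to $\Sigma$ so as to obtain a simply
connected $R$-acyclic complex of dimension at most $m+1$.
\end{itemize}
\end{lemm}

\begin{proof}
The groups $H^*(W,\Sigma;M)$ are computed by the free complex
$C_*(X,\Sigma;R)$. Its part in degrees $\ge m+1$ is a free resolution of
$R\otimes K_m(\Sigma)$, which gives a). For b), choose a free $RW$-module $F$
such that $(R\otimes K_m(\Sigma))\oplus F$ is free. After attaching free
$m$-cells trivially to $X^{(m)}$, we have an $(m-1)$-connected $m$-dimensional
complex whose $m$-th homology with coefficients in $R$ is free over $RW$. By the
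Hurewicz theorem a basis can be represented by maps of $m$-spheres. Attach free
$(m+1)$-cells along these maps.
\end{proof}

We also use Serre's construction \cite[VIII.3]{Br}. If $W_0\le W$ has finite
index $s$ and acts on $Y$, then $W$ acts on the coinduced space
$\operatorname{Map}_{W_0}(W,Y)\cong Y^s$. Each stabilizer of this action meets
$W_0$ in a subgroup of a stabilizer of $Y$.

\section{Localization at the subgroups of order $p$}\label{localization}

From now on $G$ is a group with periodic cohomology. We fix a free
$G$-$CW$-complex $E\simeq S^{q-1}$ of finite dimension $D$. After replacing $E$
by a join of copies of itself, we may assume that $q\ge4$ is even and that $G$
acts trivially on $H_*(E;\Z)$. Let $e\in H^q(G;\Z)$ be the Euler class. By the
Gysin sequence, cup product with $e$ is bijective on $H^i(H;M)$ for all $i>D$,
all subgroups $H\le G$ and all $\Z H$-modules $M$.

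The finite $p$-subgroups of $G$ are cyclic or generalized quaternion
\cite[VI.9]{Br}. Let $\cA_p$ be the $G$-set of subgroups of order $p$. An element
of order $p$ which normalizes $C\in\cA_p$ lies in $C$, since otherwise it would
generate together with $C$ a copy of $\Z/p\times\Z/p$.

For groups of finite virtual cohomological dimension the next result is due to
Brown \cite[X.7]{Br}. Our proof combines Steenrod's cyclic power with the
Smith--Borel localization argument.

\begin{theo}\label{local}
For every prime $p$ and every $\F_pG$-module $M$ one has
$H^i(G,\cA_p;M)=0$ for $i>D+1$. If $d$ is as in Definition \ref{periodic},
for any periodicity class, then the same is true for $i>d+1$.
\end{theo}

\begin{proof}
Let $S$ be the mapping cone of $(\cA_p)_+\to S^0$, and put
$$A^i=\tilde H^i_G(S;M)=H^i(G,\cA_p;M).$$
The group $H^i_G(\cA_p;M)$ is a product of groups $H^i(N_G(C);M)$. By the five
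lemma, $e$ therefore acts bijectively on $A^i$ for $i>D+1$. Likewise a class as
in Definition \ref{periodic} acts bijectively on $A^i$ for $i>d+1$, because by
Shapiro's lemma its restrictions to subgroups have the same property. Hence the
second assertion follows from the first.

Let $Z$ be the unreduced suspension of $E$, with poles $0$ and $\infty$ and with
$\infty$ as base point. The group $G$ acts freely away from the poles. Let
$T=\langle\sigma\rangle$ be cyclic of order $p$. Then $G\times T$ acts on the
smash power $Z^{\wedge p}$, with $G$ acting diagonally and $T$ permuting the
factors; this space is the suspension of the $p$-fold join of $E$. Let
$\Delta:Z\to Z^{\wedge p}$ be the diagonal. The mod $p$ Thom classes
$$U\in\tilde H^q_{G\times T}(Z;\F_p),\qquad
U'\in\tilde H^{pq}_{G\times T}(Z^{\wedge p};\F_p)$$
are related by $\Delta^*U'=wU$ for a class $w\in H^n(G\times T;\F_p)$, where
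$n=(p-1)q$. Write
$$w=w_0+\dots+w_n,\qquad w_j\in H^j(G;\F_p)\otimes H^{n-j}(T;\F_p).$$
After restriction to $G$ we have $\Delta^*U'=U^p=e^{p-1}U$, so
$w_n=e^{p-1}\otimes1$. After restriction to $T$ we can replace $Z$ by $S^q$.
Thus $w_0=1\otimes u$, where $u$ is the Euler class of $q$ copies of the reduced
real regular representation of $T$. Multiplication by $u$ is injective on
$H^*(T;\F_p)$.

The Thom and K\"unneth isomorphisms identify
$$(\Delta\wedge S)^*:\tilde H^*_{G\times T}(Z^{\wedge p}\wedge S;M)\to
\tilde H^*_{G\times T}(Z\wedge S;M)$$
with multiplication by $w$ on $A^*\otimes H^*(T;\F_p)$. We claim that this map is
bijective in large degrees.

Let $K\le G\times T$ be the stabilizer of a cell of $Z^{\wedge p}$ outside
$\Delta Z$. A point of this cell has a coordinate which is not a pole, so
$K\cap G=1$. Therefore $K$ is trivial or is generated by an element $(g,\sigma)$
with $g^p=1$. In the second case $g\ne1$, because the fixed set of $\sigma$ is
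$\Delta Z$. Then $K$ fixes exactly one point of $\cA_p$, namely
$\langle g\rangle$, and acts freely on the remaining points. In both cases
$\tilde H^i_K(S;M)=0$ for $i\ge2$. The complex $Z^{\wedge p}/\Delta Z$ is finite
dimensional. Filtering it by its skeleta, we find that
$\tilde H^i_{G\times T}((Z^{\wedge p}/\Delta Z)\wedge S;M)=0$ for large $i$.
This proves the claim.

Suppose now that $0\ne a\in A^i$ with $i>D+1$. For a non-zero class
$t\in H^*(T;\F_p)$ of large degree we can solve the equation $a\otimes t=wx$.
Write $x=x_r+\dots+x_s$ with $x_j\in A^j\otimes H^*(T;\F_p)$ and with $x_r$, $x_s$
non-zero. The component of $wx$ of lowest degree in $A^*$ is $w_0x_r\ne0$, whence
$r=i$. So $s>D+1$, and therefore $w_nx_s\ne0$. This is a component of $wx$ of
degree $s+n>i$ in $A^*$, a contradiction.
\end{proof}

\begin{coro}\label{nop}
If a subgroup $H\le G$ has no element of order $p$, then $\cd_{\F_p}H\le D+1$.
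\end{coro}

Theorem \ref{local} also gives rational information.

\begin{lemm}\label{rational}
Suppose that there are a prime $p$ and an integer $i_0$ such that
$H_i(N_G(C);\Z/p^\infty)$ has finite exponent for every $C\in\cA_p$ and every
$i\ge i_0$. Then $\cd_\Q G\le D$.
\end{lemm}

\begin{proof}
By duality and Theorem \ref{local}, the relative homology
$H_i(G,\cA_p;\F_p)$ vanishes for $i>D+1$. The same then holds with
coefficients $\Z/p^j$ and $\Z/p^\infty$. For large $i$ we obtain
$$H_i(G;\Z/p^\infty)\cong\bigoplus_{C\in\cA_p/G}H_i(N_G(C);\Z/p^\infty).$$
The right-hand side has no non-zero divisible subgroup, and the left-hand side
contains $H_i(G;\Z)\otimes\Z/p^\infty$. Hence $H_i(G;\Z)$ does not map onto $\Z$.
It follows that a high power $e^j$ evaluates trivially on $H_{jq}(G;\Z)$, so that
its image in $H^{jq}(G;\Q)$ is zero. For a $\Q G$-module $M$ and $i>D$, cup product
with $e^j$ on $H^i(G;M)$ is thus both injective and zero.
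\end{proof}

\section{Projective dimension over Weyl groups}\label{weyl}

In this section $R$ is one of $\Z$, $\Q$, $\F_p$, and $W=H/P$, where $H\le G$ and
$P$ is a finite normal $p$-subgroup of $H$. We require $P=1$ unless $R=\F_p$.
The arguments for the first two lemmas follow Kropholler \cite{K} and
Cornick--Kropholler \cite{CK}. What matters here is that the bounds are
independent of $p$, $H$ and $P$.

\begin{lemm}\label{findim}
Let $M$ be an $RW$-module which is free over $R$ and has finite flat dimension
over $RW$. Then $\pd_{RW}M\le D$.
\end{lemm}

\begin{proof}
The chain complex $C_*=C_*(E/P;R)$ consists of free $RW$-modules and has length
at most $D$. Let $V=H_j(C_*)$ be its top non-zero homology group. If $P=1$ then
$V=R$. Otherwise $V$ is finite dimensional over $\F_p$, by the spectral sequence
of $E\to E/P\to BP$. The module $B=\coker(C_{j+1}\to C_j)$ has projective
dimension at most $D$, and it contains $V$ with $R$-free quotient. Put
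$A=B\otimes_RV^*$. The inclusion $R\subset V\otimes_RV^*$ yields an exact sequence
$$0\to R\to A\to\bar A\to0$$
in which $\pd_{RW}A\le D$ and $\bar A$ is $R$-free.

Assume first that $\pd_{RW}M=n<\infty$. Tensoring the sequence with $M$ gives an
exact sequence
$$\Ext^n_{RW}(M\otimes_RA,-)\to\Ext^n_{RW}(M,-)\to
\Ext^{n+1}_{RW}(M\otimes_R\bar A,-).$$
The last term is zero, and so is the first one if $n>D$. Hence $n\le D$.
Passing to a first syzygy, we see that every $RW$-module of finite projective
dimension has projective dimension at most $D+1$. By a theorem of Jensen
\cite[Proposition 6]{J}, over a ring with such a bound all modules of finite
flat dimension have finite projective dimension.
\end{proof}

\begin{defi}
A subgroup $H\le G$ is called $p$-admissible if it belongs to $\LHF$, or if it
has a subgroup of finite index without elements of order $p$.
\end{defi}

Subgroups of $p$-admissible groups are $p$-admissible. If $C\in\cA_p$ and
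$N_G(C)$ is residually finite, then $N_G(C)$ is $p$-admissible: it has a subgroup of
finite index which meets $C$ trivially, and $C$ contains all of its elements of
order $p$.

\begin{lemm}\label{chouinard}
Assume that $R=\F_p$ and $H$ is $p$-admissible, or that $R=\Q$ and $H\in\LHF$. If
an $RW$-module $M$ is projective over every finite subgroup of $W$, then
$\pd_{RW}M\le D$.
\end{lemm}

\begin{proof}
We begin with an observation. Let $P\le L\le H$, and suppose that $L/P$ acts on a
finite dimensional $R$-acyclic complex $Y$ in such a way that $M$ has projective
dimension at most $D$ over each stabilizer. Then $C_*(Y;R)\otimes_RM$ is a finite
resolution of $M$ by direct sums of modules induced from stabilizers. So
$\pd_{R[L/P]}M$ is finite, and it is at most $D$ by Lemma \ref{findim}.

Suppose that $H\in\LHF$. We show by transfinite induction that
$\pd_{R[L/P]}M\le D$ whenever $P\le L\le H$ and
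$L\in\mathbf H_\alpha\mathfrak F$. For $\alpha=0$ this is the hypothesis. For
$\alpha>0$ let $L$ act on a finite dimensional contractible complex $X$ with
stabilizers in earlier classes. By Smith theory $X^P$ is $R$-acyclic, and the
observation applies to $Y=X^P$. In particular $M$ has projective dimension at
most $D$ over every finitely generated subgroup of $W$. Its flat dimension over
$RW$ is then at most $D$, and Lemma \ref{findim} completes this case.

Suppose next that $R=\F_p$ and that $H_0\le H$ has finite index and no element of
order $p$. By Corollary \ref{nop} and Lemma \ref{attach}, with
$\Sigma=\emptyset$, the group $H_0$ acts freely on a finite dimensional
$\F_p$-acyclic complex. It embeds in $W$ with finite index. Serre's construction
gives a finite dimensional $\F_p$-acyclic $W$-complex with finite stabilizers, and
the observation applies once more.
\end{proof}

We draw two consequences. Let $\cQ(W)$ be the realization of the poset of
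non-trivial finite elementary abelian $p$-subgroups of $W$. A finite $p$-subgroup
of $W$ is a quotient of a cyclic or generalized quaternion group, so
$\dim\cQ(W)\le1$.

\begin{lemm}\label{restriction}
If $H$ is $p$-admissible, then $H^i(W,\cQ(W);M)=0$ for all $\F_pW$-modules $M$ and
all $i\ge D+3$.
\end{lemm}

\begin{proof}
Write $\cQ=\cQ(W)$ and $K=\F_p\otimes K_1(\cQ)$. For a non-trivial finite
$p$-subgroup $S\le W$ the fixed set $\cQ^S$ is contractible. Indeed, if $C$ is a
central subgroup of $S$ of order $p$, Quillen's contraction \cite{Q} is given by
$A\ge A^S\le A^SC\ge C$. The sets $\cQ^{S'}$ with $1\ne S'\le S$ form a finite
family of contractible subcomplexes which is closed under intersection, so their
union is contractible. Outside this union $S$ acts freely. Hence
$H^i(S,\cQ;-)=0$ for $i\ge2$. By Lemma \ref{attach} a), applied to $S$, the module
$K$ is projective over $\F_pS$. It is therefore projective over all finite
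subgroups of $W$, and $\pd_{\F_pW}K\le D$ by Lemma \ref{chouinard}. Now apply Lemma
\ref{attach} a) to $W$.
\end{proof}

\begin{lemm}\label{inflation}
Let $H$ be $p$-admissible and let $1\to C\to\tilde W\to W\to1$ be an extension with
$|C|=p$. Assume that all finite $p$-subgroups of $\tilde W$ are cyclic. Then the
inflation map $H^i(W;M)\to H^i(\tilde W;M)$ is zero for all $\F_pW$-modules $M$ and
all $i\ge D+2$.
\end{lemm}

\begin{proof}
Regard $C$ as a one-dimensional $\F_pW$-module, and let
$\alpha\in H^2(W;C)$ be the class of the extension. As in \cite[Section 6]{MT2},
we test periodicity on a module extension representing the class,
$$0\to C\to A\to\F_pW\to\F_p\to0 .$$
Let $S\le W$ be a non-trivial finite $p$-subgroup. Its preimage in $\tilde W$ is
cyclic. So $S$ is cyclic and $\alpha$ restricts to a generator of $H^2(S;\F_p)$.
Multiplication by such a generator is bijective on the cohomology of $S$ in
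positive degrees, for all $\F_pS$-modules. It follows that $A$ has finite
projective dimension over $\F_pS$, and hence is projective over $\F_pS$. By Lemma
\ref{chouinard}, $\pd_{\F_pW}A\le D$. The exact sequence
$$\Ext^{i-2}_{\F_pW}(C,M)\xrightarrow{\ \alpha\ }H^i(W;M)\to
\Ext^{i-1}_{\F_pW}(A,M)$$
shows that for $i\ge D+2$ every class in $H^i(W;M)$ is a Yoneda multiple of
$\alpha$. But $\alpha$ inflates to zero, since the extension splits when it is
pulled back to $\tilde W$.
\end{proof}

\section{Acyclic complexes with $p$-groups as stabilizers}\label{acyclic}

\begin{defi}
For a group $W$ let $\delta_p(W)$ be the least dimension of an $\F_p$-acyclic
$W$-$CW$-complex all of whose stabilizers are finite $p$-groups. We put
$\delta_p(W)=\infty$ if no such complex is finite dimensional.
\end{defi}

In the next lemma $W$ is an arbitrary group and $N(P)$ denotes the normalizer in
$W$. For a non-trivial cyclic $p$-group $P$ we write $P^-$ for its subgroup of
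index $p$. Note that $N(P)\le N(P^-)$.

\begin{lemm}\label{tree}
Let $W$ be a group whose finite $p$-subgroups are cyclic, and let $n\ge3$. Assume
that the following holds for all $i\ge n$, all finite $p$-subgroups $P$ and all
$\F_p[N(P)/P]$-modules $M$.
\begin{itemize}
\item[a)] The restriction map
$$H^i(N(P)/P;M)\to\prod_{Q}H^i(N(Q)/P;M)$$
is bijective, where $Q$ runs through the $N(P)$-conjugacy classes of finite
$p$-subgroups with $Q^-=P$.
\item[b)] If $P\ne1$, the inflation map $H^i(N(P)/P;M)\to H^i(N(P)/P^-;M)$ is zero.
\end{itemize}
Then $\delta_p(W)\le n$.
\end{lemm}

\begin{proof}
The finite $p$-subgroups of $W$, including the trivial one, are the vertices of a
$W$-tree with one edge from $Q^-$ to $Q$ for each $Q\ne1$. For a group $L$ let $EL$
be a contractible free $L$-$CW$-complex. Put
$$X_0=\coprod_{P}W\times_{N(P)}E(N(P)/P),\qquad
X_1=\coprod_{Q\ne1}W\times_{N(Q)}E(N(Q)/Q^-),$$
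where $P$ and $Q$ run through the conjugacy classes of finite $p$-subgroups. The
homomorphisms
$$N(Q^-)/Q^-\longleftarrow N(Q)/Q^-\longrightarrow N(Q)/Q$$
give two cellular $W$-maps $X_1\to X_0$. Let $X$ be the complex obtained by
attaching $X_1\times[0,1]$ to $X_0$ along them. It is a tree of contractible
spaces. The points lying over a vertex $P$ have stabilizer $P$, and those lying
over the open edge from $Q^-$ to $Q$ have stabilizer $Q^-$. Consequently $X^P$ is the
part of $X$ over the subtree spanned by the vertices which contain $P$. So $X^P$ is
contractible for every finite $p$-subgroup $P$.

By a Bredon module we mean a contravariant functor from the category of orbits
$W/P$, with $P$ a finite $p$-subgroup, to $\F_p$-vector spaces; see \cite{L}. The
functors $W/P\mapsto C_j(X^P;\F_p)$ are free Bredon modules, with one generator
for each orbit of $j$-cells, and they form a resolution of the constant module. Let
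$\mathcal M$ be a Bredon module and write $\mathcal M(P)$ for its value on $W/P$.
The Bredon cohomology $\mathcal H^*(X;\mathcal M)$ fits into a Mayer--Vietoris
sequence
\begin{multline*}
\cdots\to\mathcal H^i(X;\mathcal M)\to\prod_PH^i(N(P)/P;\mathcal M(P))\\
\xrightarrow{\ \rho-\iota\ }\prod_{Q\ne1}H^i(N(Q)/Q^-;\mathcal M(Q^-))
\to\mathcal H^{i+1}(X;\mathcal M)\to\cdots.
\end{multline*}
The $Q$-component of $\rho$ is restriction from the factor indexed by $Q^-$. The
$Q$-component of $\iota$ is inflation from the factor indexed by $Q$, followed by
the coefficient map $\mathcal M(Q)\to\mathcal M(Q^-)$. Two subgroups $Q$ with
$Q^-=P$ are conjugate in $W$ exactly when they are conjugate in $N(P)$. Thus for
$i\ge n$ the map $\rho$ is bijective by a), and $\iota=0$ by b). We conclude that
$\mathcal H^{n+1}(X;\mathcal M)=0$ for every $\mathcal M$.

Let $Y$ be the $(n-1)$-skeleton of $X$, and let $\mathcal K$ be the Bredon module
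$W/P\mapsto H_{n-1}(Y^P;\F_p)$. The chain modules of $X$ in degrees $\ge n$ form a
free resolution of $\mathcal K$, so that
$\Ext^1(\mathcal K,\mathcal M)=\mathcal H^{n+1}(X;\mathcal M)=0$. Hence
$\mathcal K$ is projective, and its sum with a suitable free module is free. By
attaching cells $W/P\times D^{n-1}$ trivially to $Y$, we can therefore arrange that
$\mathcal K$ is free. Each $Y^P$ is $(n-2)$-connected, so a basis element in
$\mathcal K(P)$ is represented by a map $S^{n-1}\to Y^P$. Attach a cell
$W/P\times D^n$ for every basis element. The resulting complex is $\F_p$-acyclic,
has dimension at most $n$, and has finite $p$-groups as stabilizers.
\end{proof}

We return to the group $G$ of Section \ref{localization}.

\begin{coro}\label{cyclic}
Let $H\le G$ be $p$-admissible and let $P_0$ be a finite normal $p$-subgroup of $H$.
If the finite $p$-subgroups of $W=H/P_0$ are cyclic, then $\delta_p(W)\le D+3$.
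\end{coro}

\begin{proof}
For a finite $p$-subgroup $P\le W$, the group $N(P)/P$ is again a quotient of a
$p$-admissible subgroup of $G$ by a finite normal $p$-subgroup. The complex
$\cQ(N(P)/P)$ is the discrete set of the subgroups $Q/P$ with $Q^-=P$, and the
stabilizer of $Q/P$ is $N(Q)/P$. So Lemmas \ref{restriction} and \ref{inflation}
give conditions a) and b) of Lemma \ref{tree} with $n=D+3$.
\end{proof}

\begin{lemm}\label{normalizer}
If $C\in\cA_p$ and $N_G(C)$ is $p$-admissible, then
$\delta_p(N_G(C)/C)\le 3D+11$.
\end{lemm}

\begin{proof}
For odd $p$ this follows from Corollary \ref{cyclic}. Let $p=2$, and put
$W=N_G(C)/C$ and $n=D+3$. The vertices of the graph $\cQ(W)$ are the groups $P/C$
with $P$ cyclic of order $4$ and the groups $Q/C$ with $Q$ quaternion of order $8$,
where in both cases the group contains $C$. The normalizers $N_G(P)$ and $N_G(Q)$
lie in $N_G(C)$.

A finite $2$-subgroup of $G$ which contains $P$ in its centre is cyclic. So
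$\delta_2(C_G(P)/P)\le n$ by Corollary \ref{cyclic}. Since $C_G(P)$ has index at
most $2$ in $N_G(P)$, Serre's construction gives $\delta_2(N_G(P)/P)\le2n$. A
generalized quaternion group in which $Q$ is normal has order at most $16$. So the
finite $2$-subgroups of $N_G(Q)/Q$ are cyclic, and $\delta_2(N_G(Q)/Q)\le n$.

Choose complexes $Y_P$ and $Y_Q$ realizing these bounds, one for each orbit of
vertices, and transport them to the other vertices by means of $W$. Form the graph
of spaces $\Sigma$ over $\cQ(W)$ which has these complexes as vertex spaces, and
which has $Y_P\times Y_Q$, with its two projections, over the edge $P<Q$. Then
$\Sigma$ is a $W$-$CW$-complex of dimension at most $m=3n+1$ whose stabilizers are
finite $2$-groups, and $\Sigma\to\cQ(W)$ is an $\F_2$-homology equivalence. By Lemma
\ref{restriction} and Lemma \ref{attach} a), the module $\F_2\otimes K_m(\Sigma)$
is projective. Lemma \ref{attach} b) gives $\delta_2(W)\le m+1=3D+11$.
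\end{proof}

\section{Proof of Theorems \ref{main}, \ref{criterion} and \ref{two}}\label{proofs}

We first put the primes together.

\begin{lemm}\label{assemble}
Suppose that $\cd_\Q G<\infty$, and that there is an integer $m$ with
$\delta_p(N_G(C)/C)\le m$ for all primes $p$ and all $C\in\cA_p$. Then there is a
finite dimensional contractible $G$-$CW$-complex whose stabilizers are finite of
prime power order.
\end{lemm}

\begin{proof}
We may assume that $m\ge D+1$ and $m\ge\cd_\Q G$. For $C\in\cA_p$ let $Y_C$ be a
complex realizing $\delta_p(N_G(C)/C)$, viewed as an $N_G(C)$-complex. Put
$$\Sigma_p=\coprod_{C\in\cA_p/G}G\times_{N_G(C)}Y_C,\qquad
\Sigma=\coprod_p\Sigma_p,\qquad K=K_m(\Sigma).$$
The stabilizers of $\Sigma_p$ are finite $p$-groups, and the projection
$\Sigma_p\to\cA_p$ is an $\F_p$-homology equivalence.

Let $M$ be an $\F_pG$-module and let $i>m$. For a prime $\ell\ne p$ we have
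$H^i_G(\Sigma_\ell;M)=0$, because $\dim\Sigma_\ell\le m$ and the orders of the
stabilizers are prime to $p$. Hence $H^i_G(\Sigma;M)\cong H^i_G(\cA_p;M)$, and by
Theorem \ref{local} the map $H^i(G;M)\to H^i_G(\Sigma;M)$ is bijective. If $M$ is a
$\Q G$-module, both of these groups vanish for $i>m$. In either case
$H^{m+2}(G,\Sigma;M)=0$. By Lemma \ref{attach} a), $K/pK$ is projective over $\F_pG$
for every $p$, and $\Q\otimes K$ is projective over $\Q G$.

As $K$ is $\Z$-free, it follows that $\Tor_j^{\Z G}(L,K)=0$ for all $j\ge1$ whenever
$L$ is a module over some $\F_pG$ or over $\Q G$. By extensions and direct limits
the same holds if $L$ is torsion as an abelian group. For torsion-free $L$ it
follows from the sequence $0\to L\to\Q\otimes L\to\Q/\Z\otimes L\to0$, and hence
it holds for all $L$. Thus $K$ is flat, and Lemma \ref{findim} shows that
$\pd_{\Z G}K\le D$. Lemma \ref{attach} a) now gives $H^{m+D+2}(G,\Sigma;M)=0$ for all
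$\Z G$-modules $M$, so that $K_{m+D}(\Sigma)$ is projective. By Lemma \ref{attach} b)
we can attach free cells to $\Sigma$ to get a finite dimensional complex which is
simply connected and acyclic, and therefore contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For each $p$ and each $C\in\cA_p$ the group $N_G(C)$ is $p$-admissible. Apply
Lemmas \ref{normalizer} and \ref{assemble}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both hypotheses pass to subgroups. In view of Theorem \ref{criterion} it remains
to see that $\cd_\Q G<\infty$. For $G\in\LHF$ this is Lemma \ref{chouinard} with
$R=M=\Q$ and $W=G$.

Let $G$ be residually finite and fix any prime $p$. For $C\in\cA_p$ choose a subgroup
$N_0$ of finite index in $N_G(C)$ without elements of order $p$. By Corollary
\ref{nop} we have $H_i(N_0;\F_p)=0$, and therefore $H_i(N_0;\Z/p^\infty)=0$, for
$i>D+1$. By the transfer, $H_i(N_G(C);\Z/p^\infty)$ is annihilated by the index of
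$N_0$ in this range. Lemma \ref{rational} gives $\cd_\Q G\le D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Put $c=\cd\Gamma$. For a finite subgroup $P\le G$, the preimage $\tilde P\le\Gamma$ is
torsion-free and virtually cyclic, hence infinite cyclic. In particular $P$ is
cyclic. The normalizer of $\tilde P$ fixes $z$, so it is equal to the centralizer
$\Gamma_P$ of $\tilde P$. Thus $N_G(P)/P=\Gamma_P/\tilde P$. Let
$e_P\in H^2(N_G(P)/P;\Z)$ be the class of this central extension. Since
$\cd\Gamma_P\le c$, the Gysin sequence shows that cup product with $e_P$ is bijective
on $H^i(N_G(P)/P;M)$ for all $i\ge c$ and all $M$. So $G$ and all the groups $N_G(P)/P$
have periodic cohomology.

Let $C\in\cA_p$. We check the conditions of Lemma \ref{tree} for $W=N_G(C)/C$ with
$n=c+2$. The quotients of normalizers occurring there are the groups $N_G(P)/P$, with
$P$ a finite $p$-subgroup of $G$ containing $C$. Condition a) is the second assertion
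of Theorem \ref{local}, applied to $N_G(P)/P$ with $d=c-1$. For b), note that the
preimage of $P^-$ is $\tilde P^p$. The inflation of $e_P$ to $\Gamma_P/\tilde P^p$ is
$p$ times the class of the central extension $\Gamma_P$ of that group. It therefore
acts as zero on cohomology with coefficients in an $\F_p$-vector space. As every
class of $N_G(P)/P$ of degree at least $c+2$ is a multiple of $e_P$, condition b)
follows. Hence $\delta_p(N_G(C)/C)\le c+2$ for all $p$ and $C$.

If $\cd_\Q G<\infty$, Lemma \ref{assemble} now provides the required complex.
Conversely, the rational chain complex of such a complex is a projective resolution
of $\Q$ over $\Q G$ of finite length.

Finally, suppose that $z$ is not a $p^j$-th power. Then the finite $p$-subgroups of
$G$ have order less than $p^j$. For $C\in\cA_p$ the group $N_G(C)$ acts on an
$\F_p$-acyclic complex of dimension at most $c+2$ with such subgroups as stabilizers.
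The spectral sequence of this action shows that $H_i(N_G(C);\Z/p^\infty)$ has finite
exponent for $i>c+2$. So $\cd_\Q G<\infty$ by Lemma \ref{rational}.
\end{proof}

\section{A characterization by finite subgroups}

For the groups of Theorem \ref{main}, periodicity can now be expressed in terms of
finite $p$-subgroups.

\begin{coro}\label{characterization}
Let $G$ be residually finite or in $\LHF$. The following are equivalent.
\begin{itemize}
\item[1)] Some finite dimensional free $G$-$CW$-complex is homotopy equivalent to a
sphere.
\item[2)] There are a finite dimensional contractible $G$-$CW$-complex $X$ whose
stabilizers are finite of prime power order, and a class $e\in H^q(G;\Z)$, $q>0$,
which restricts to an element of order $|P|$ on every finite subgroup $P$ of prime
power order.
\end{itemize}
\end{coro}

\begin{proof}
For a finite group $P$, a class in $H^q(P;\Z)$ has order $|P|$ if and only if it is
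invertible in Tate cohomology \cite[VI.9]{Br}. So 1) implies 2) by Theorem
\ref{main}, with $e$ the Euler class of Section \ref{localization}. Assume 2). In the
spectral sequence
$$E_1^{s,t}=\prod_{\dim\tau=s}H^t(G_\tau;M)\Longrightarrow H^{s+t}(G;M),$$
where $\tau$ runs through the orbits of cells of $X$, cup product with $e$ is
bijective on $E_1^{s,t}$ for $t>0$. It is therefore bijective on $H^i(G;M)$ for all
$i$ beyond a bound depending only on $\dim X$, and Theorem \ref{AdemSmith} gives 1).
\end{proof}

\section{Examples and remarks}\label{last}

Periodicity imposes no bound on the orders of finite subgroups, nor on the lengths
of chains of them.

\begin{exam}
The groups $\Q/\Z$ and $\ast_{n\ge2}\,\Z/n$ have periodic cohomology. Indeed, they
are the quotients by $\langle z\rangle$ of the two-dimensional groups $\Q$, with
$z=1$, and $\langle z,y_2,y_3,\dots\mid y_n^n=z\rangle$.
\end{exam}

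For $\Q/\Z$ the tree in the proof of Lemma \ref{tree} is an infinite ray. There is no
maximal finite $p$-subgroup at which an induction could start, and condition b) of
that lemma takes the place of the initial step.

Theorem \ref{two} has the following topological consequence.

\begin{coro}
Let $\Gamma$ be a residually finite group of finite cohomological dimension, and let
$z\ne1$ be central. Then some finite dimensional aspherical space with fundamental
group $\Gamma$ carries a circle action whose orbit maps represent $z$.
\end{coro}

\begin{proof}
Choose a finite quotient $F$ of $\Gamma$ in which the image of $z$ is non-trivial, and a
prime $p$ dividing the order of this image. If $p^j$ is the order of a Sylow
$p$-subgroup of $F$, then $z$ is not a $p^j$-th power. By Theorem \ref{two}, the group
$G=\Gamma/\langle z\rangle$ acts on a finite dimensional contractible complex $X$ with
finite stabilizers.

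Let $V$ be the affine space of functions $f:\Gamma\to\R$ with $f(z\gamma)=f(\gamma)+1$,
in the product topology. The group $\Gamma$ acts on $V$ by right translation, and $\R$
acts by adding constants. These actions commute, and $z$ acts as $1\in\R$. Every finite
subgroup of $G$ has a non-empty convex fixed set in $V/\R$, so there is a $G$-map
$X\to V/\R$. The pull-back of the trivial $\R$-bundle $V\to V/\R$ is a space
$\hat X\cong X\times\R$ with commuting actions of $\Gamma$ and $\R$. The stabilizer in
$\Gamma$ of a point of $X$ is infinite cyclic, and it acts on the line over that point
by non-trivial translations. So $\Gamma$ acts freely and properly on $\hat X$, and
$\R/\Z$ acts on $\hat X/\Gamma$ as required.
\end{proof}

Two points separate our results from Conjecture \ref{conjecture} in general. The
first is that we prove Lemma \ref{chouinard} only for $p$-admissible groups. The second
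is the finiteness of $\cd_\Q G$, which is necessary and which we cannot establish for
all groups with periodic cohomology. By Theorem \ref{two}, only the second point
remains for period two. There it asks whether the class of the extension
$\langle z\rangle\to\Gamma\to G$ is nilpotent in $H^*(G;\Q)$, and in a counterexample
$z$ would have to be a $p^j$-th power for every prime power $p^j$.

\end{document}
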